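# The sharp conjugate function theorem for Bergman spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $p\ge2$ we find the best constants in the Riesz type inequalities for the Bergman space of the unit disk. The norm of harmonic conjugation on functions vanishing at the origin is
$$\left(\int_0^{\pi/p}\cos^pt\,dt\Big/\int_0^{\pi/p}\sin^pt\,dt\right)^{1/p}.$$
For $p\ge4$ this is also its norm on the whole harmonic Bergman space. For $p>2$ it is smaller than the Pichorides constant $\cot\frac{\pi}{2p}$. We also obtain sharp constants for weighted Bergman spaces of the half-plane.

**Contents.** 1. Introduction. 2. Main results. 3. Strategy of the proofs. 4. Proof of Theorems 2.1 and 2.2. 5. Proof of Lemma 4.1. 6. Proof of Theorem 2.5. 7. Appendix.

## 1. Introduction

Let $\mathbf U$ be the unit disk and $dA$ the area measure. The Bergman space $\mathbf b^p$ consists of the harmonic functions $f:\mathbf U\to\mathbf C$ for which
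$$\|f\|_p=\left(\frac1\pi\int_{\mathbf U}|f|^p\,dA\right)^{1/p}<\infty .$$
We denote by $\tilde f$ the harmonic conjugate of $f$ with $\tilde f(0)=0$. For complex $f$, the real and imaginary parts are conjugated separately.

In the Hardy space $\mathbf h^p$, the best constants in M. Riesz's theorem are classical. If $p\ge2$ and $F=u+iv$ is holomorphic with $F(0)=0$, then
$$\|v\|_{\mathbf h^p}\le\cot\tfrac{\pi}{2p}\,\|u\|_{\mathbf h^p},\qquad \sin\tfrac{\pi}{2p}\,\|F\|_{\mathbf h^p}\le\|u\|_{\mathbf h^p}\le\cos\tfrac{\pi}{2p}\,\|F\|_{\mathbf h^p}.\tag{1.1}$$
The first inequality is due to Pichorides [11] and Cole (see [3]), and the other two to Verbitsky [13]. Hollenbeck and Verbitsky [6] found the norm of the Riesz projection, and Kalaj [7] extended (1.1) to complex harmonic functions. For later developments see [8, 9, 10].

Conjugation is bounded on $\mathbf b^p$ by a theorem of Hardy and Littlewood [5]. Integration over concentric circles transfers the Hardy space constants to $\mathbf b^p$. In this way Kalaj [7, §2.1] obtained Bergman space inequalities which, for $p\ge 2$ and $f=g+\bar h$ with $g(0)=h(0)=0$, read
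$$\sqrt2\sin\tfrac{\pi}{2p}\,\|Q_f\|_p\le\|f\|_p\le\sqrt2\cos\tfrac{\pi}{2p}\,\|Q_f\|_p,\qquad Q_f=(|g|^2+|h|^2)^{1/2}.\tag{1.2}$$
He left their sharpness open, and observed that Calderón's extremal functions for $\mathbf h^p$ do not settle it. The Hardy space constants are still the ones used in [1], and the weighted estimates of [4] are not claimed to be sharp. To our knowledge, the best constant in the Hardy–Littlewood theorem has not been found for any $p\neq2$.

We show that the sharp Bergman space constants come from replacing the values of the sine and cosine at $\pi/(2p)$ by their $L^p$ means over $[0,\pi/p]$:
$$c_p=\left(\frac p\pi\int_0^{\pi/p}\cos^pt\,dt\right)^{1/p},\qquad s_p=\left(\frac p\pi\int_0^{\pi/p}\sin^pt\,dt\right)^{1/p}.$$
Thus the counterpart of the Pichorides constant is $c_p/s_p$ (Theorem 2.2). For example,
$$\frac{c_4}{s_4}=\left(\frac{3\pi+8}{3\pi-8}\right)^{1/4}\approx1.870,\qquad\text{whereas}\qquad\cot\frac\pi8\approx2.414 .$$
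As $p\to\infty$ we have $c_p/s_p\sim p/\pi$, which is half the Hardy space value.

## 2. Main results

**Theorem 2.1.** *Let $2\le p<\infty$, and let $F=u+iv$ be holomorphic in $\mathbf U$ with $F(0)=0$. Then*
$$s_p\|F\|_p\le\|u\|_p\le c_p\|F\|_p .\tag{2.1}$$
*Both constants are best possible.*

For $p>2$ we have $c_p<\cos\frac\pi{2p}$ and $s_p>\sin\frac\pi{2p}$; see the end of Section 3.

### 2.1. Application to the Hilbert transform

**Theorem 2.2.** *Let $2\le p<\infty$, and let $f\in\mathbf b^p$ be complex valued. If $p<4$, assume that $f(0)=0$. Then*
$$\|\tilde f\|_p\le\frac{c_p}{s_p}\,\|f\|_p .\tag{2.2}$$
*The constant is best possible, even for real $f$ with $f(0)=0$.*

**Corollary 2.3.** *Let $2\le p<\infty$ and $f=g+\bar h$, where $g,h$ are holomorphic and $g(0)=h(0)=0$. Then*
$$\frac{\sqrt2\,s_p}{(c_p^2+s_p^2)^{1/2}}\,\|Q_f\|_p\le\|f\|_p\le\sqrt2\,c_p\,\|Q_f\|_p .$$
*The constant on the right is best possible. For real $f$, the best constant on the left is $\sqrt2s_p$. In particular, neither inequality in (1.2) is sharp for $p>2$.*

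*Proof.* We have $\tilde f=-i(g-\bar h)$, so $2Q_f^2=|f|^2+|\tilde f|^2$. The left inequality follows from (2.2) and Minkowski's inequality in $L^{p/2}$.

For the right inequality put $F_\tau=e^{i\tau}g+e^{-i\tau}h$, and let $\gamma_p$ be the mean of $|\cos\tau|^p$ over a period. Since $\Re F_\tau=\Re(e^{i\tau}f)$, the mean of $|\Re F_\tau|^p$ over $\tau$ is $\gamma_p|f|^p$. The mean of $|F_\tau|^p$ equals that of $(Q_f^2+2|gh|\cos2\tau)^{p/2}$. By convexity this mean increases with $|gh|$, and $2|gh|\le Q_f^2$, so it is at most $\gamma_p(2Q_f^2)^{p/2}$. Now apply (2.1) to $F_\tau$ and average.

For $g=h=F/2$ we have $f=\Re F$ and $\sqrt2Q_f=|F|$. This gives the assertions on best constants. ∎

**Remark 2.4.** Three questions are not settled here: the best constants in the disk for $p<2$, whether the hypothesis $f(0)=0$ can be removed from Theorem 2.2 for $2<p<4$, and the best left-hand constant in Corollary 2.3 for complex $f$.

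### 2.2. Weighted spaces on the half-plane

Let $\mathbf H=\{x+iy:y>0\}$. For $\alpha>1$ put $\|f\|_{p,\alpha}^p=\int_{\mathbf H}|f|^py^{\alpha-2}dA$, and define
$$c_{p,\alpha}^p=\frac{\int_0^{\pi/2}\cos^p\frac{\alpha\theta}p\,\cos^{\alpha-2}\theta\,d\theta}{\int_0^{\pi/2}\cos^{\alpha-2}\theta\,d\theta},\qquad s_{p,\alpha}^p=\frac{\int_0^{\pi/2}\sin^p\frac{\alpha\theta}p\,\cos^{\alpha-2}\theta\,d\theta}{\int_0^{\pi/2}\cos^{\alpha-2}\theta\,d\theta}.$$

**Theorem 2.5.** *Let $1<\alpha\le p<\infty$, and let $F=u+iv$ be holomorphic in $\mathbf H$ with $0<\|F\|_{p,\alpha}<\infty$. Then $\|u\|_{p,\alpha}/\|F\|_{p,\alpha}$ lies between $s_{p,\alpha}$ and $c_{p,\alpha}$, and*
$$\|v\|_{p,\alpha}\le\max\left\{\frac{c_{p,\alpha}}{s_{p,\alpha}},\frac{s_{p,\alpha}}{c_{p,\alpha}}\right\}\|u\|_{p,\alpha}.$$
*All these bounds are best possible.*

For $\alpha=2$ the constants are $c_p$ and $s_p$. As $\alpha\downarrow1$ they tend to $\cos\frac\pi{2p}$ and $\sin\frac\pi{2p}$ for every $p>1$, so the Hardy space constants are a limiting case.

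## 3. Strategy of the proofs

The subharmonic minorants of [6, 7, 11, 13] act on each circle separately, and so they cannot improve on the Hardy space constants. We work instead in the image plane, with a counting function. This use of Green's formula is classical; see [2, 12].

Let $F$ be a nonzero polynomial with $F(0)=0$. Put
$$W(t)=2t-1+e^{-2t},\qquad N(w)=\sum_{z\in\mathbf U,\ F(z)=w}W\Big(\log\frac1{|z|}\Big),$$
where roots are counted with multiplicity. The function $W(\log1/|z|)$ vanishes with its gradient on $\partial\mathbf U$, and its Laplacian is $4-4\pi\delta_0$. Hence, for $\Phi\in C^2(\mathbf C)$ with $\Phi(0)=0$,
$$4\int_{\mathbf U}\Phi(F)\,dA=\int_{\mathbf C}N\,\Delta\Phi\,dA .\tag{3.1}$$

Fix $p>2$. Let $\vartheta(w)\in[0,\pi/2]$ be the angle between the line $\mathbf Rw$ and the real axis. Let $\nu_F$ be the image under $\vartheta$ of the measure $|w|^{p-2}N(w)\,dA(w)$, normalized to have mass one. Applying (3.1) to $|w|^p$, $|\Re w|^p$ and $|\Im w|^p$ gives
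$$\frac{\|u\|_p^p}{\|F\|_p^p}=\frac{p-1}p\int\cos^{p-2}\theta\,d\nu_F,\qquad\frac{\|v\|_p^p}{\|F\|_p^p}=\frac{p-1}p\int\sin^{p-2}\theta\,d\nu_F .\tag{3.2}$$
Both integrands are monotone. It is therefore enough to compare $\nu_F$ with the probability measure
$$d\nu_p=\frac{2p}\pi\cos^2\frac{p\theta}2\,d\theta,\qquad0\le\theta\le\frac\pi p .$$

**Theorem 3.1.** *For $p>2$ and every $\theta$, we have $\nu_F([0,\theta))\le\nu_p([0,\theta))$.*

To prove this, we compare $F$ with all dilates of one fixed conformal map, as one does with a field of extremals in the calculus of variations. This reduces the theorem to a linear inequality for subharmonic functions, Lemma 4.1.

We record the integrals against $\nu_p$. The function $\phi=\cos^p\theta$ satisfies $\phi''+p^2\phi=p(p-1)\cos^{p-2}\theta$, and similarly for the sine. Two integrations by parts give
$$\frac{p-1}p\int\cos^{p-2}\theta\,d\nu_p=c_p^p,\qquad\frac{p-1}p\int\sin^{p-2}\theta\,d\nu_p=s_p^p.\tag{3.3}$$
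For the probability measure $p\cos p\theta\,d\theta$ on $[0,\pi/(2p)]$, the same calculation gives $\cos^p\frac\pi{2p}$ and $\sin^p\frac\pi{2p}$. Its density with respect to $\nu_p$ is nonincreasing and nonconstant. Hence $c_p<\cos\frac\pi{2p}$ and $s_p>\sin\frac\pi{2p}$.

## 4. Proof of Theorems 2.1 and 2.2

Let $p>2$ and $L=p\pi/4>\pi/2$. We work on the cylinder $X=\mathbf C/2iL\mathbf Z$, with coordinate $\zeta=\rho+i\varphi$, $|\varphi|\le L$. Integrals over $X$ are taken with respect to $d\rho\,d\varphi$.

The function
$$S=S(\zeta)=\sqrt{1+e^{2\zeta}}$$
maps the strip $|\varphi|<\pi/2$ conformally onto $\Pi\setminus(0,1]$, where $\Pi=\{\Re S>0\}$. We call the two half-lines $\varphi=\pm\pi/2$, $\rho<0$ the *seam*. Each is mapped onto $(0,1)$. The rest of the boundary of the strip is mapped onto the imaginary axis.

**Convention.** A function given for $|\varphi|\le\pi/2$, and even in $\varphi$, is extended to $X$ by making it independent of $\varphi$ for $\pi/2\le|\varphi|\le L$.

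With this convention define
$$n=\frac12\log\left|\frac{S+1}{S-1}\right|,\qquad O=\{n>0\}=\{|\varphi|<\pi/2\}\cup\{\rho<0\}.$$
In the strip, $n$ is harmonic, $n_\rho=-\Re(1/S)$ and $n_\varphi=\Im(1/S)$. On the seam, $n_\varphi=0$ and $n_\rho=-(1-e^{2\rho})^{-1/2}$ is decreasing. Thus $n$ is superharmonic in $O$. For each $\varphi$ it decreases from $\infty$ to $0$ as $\rho$ increases, and $n=-\rho+O(1)$ as $\rho\to-\infty$.

Put $\sigma=-e^{2\rho-2n}n_\rho$ in $O$, and $\sigma=0$ elsewhere. In the strip,
$$\sigma=|S-1|^2\,\Re\frac1S,\qquad\sigma\,d\rho\,d\varphi=\frac{\Re S}{|1+S|^2}\,dA(S).\tag{4.1}$$

Let $\mathcal M$ be the class of continuous functions $m\ge0$ on $X$ that are even in $\varphi$, subharmonic in $O$, and $O(e^{-2|\rho|})$ as $|\rho|\to\infty$.

**Lemma 4.1.** *If $m\in\mathcal M$ and $0<\varphi_0<\pi/2$, then*
$$\int_{|\varphi|<\varphi_0}m\sigma\le\gamma\int_Xm\sigma,\qquad\text{where}\quad\gamma=\frac2\pi\int_{-\varphi_0}^{\varphi_0}\cos^2\varphi\,d\varphi .$$

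The lemma is proved in Section 5. We first deduce the theorems from it.

*Proof of Theorem 3.1.* Put $w=e^{2\zeta/p}$. Then $\vartheta(w)=2|\varphi|/p$ and $|w|^{p-2}dA=4p^{-2}e^{2\rho}d\rho\,d\varphi$.

Let $T(\zeta)$ be the list of the numbers $\log(1/|z|)$, where $z$ runs, with multiplicity, over the roots in $\mathbf U$ of the four equations $F(z)=w,\,-w,\,\bar w,\,-\bar w$. For real $s$ define
$$m_s(\zeta)=\sum_{t\in T(\zeta+s)}\big(t-n(\zeta)\big)_+ .$$

We claim that $m_s\in\mathcal M$. Since $n\ge0$, the roots outside $\mathbf U$ may be included without changing the sum. Hence $m_s$ is continuous, and it is clearly even in $\varphi$. Away from finitely many points, each $\log(1/|z|)$ is locally a harmonic function of $\zeta$. So $m_s$ is subharmonic in $O$, the exceptional points being removable by continuity.

Also $m_s=0$ for large $\rho$, since $F$ is bounded in $\mathbf U$. Finally, $|F(z)|\le C|z|$ in $\mathbf U$, so every $t\in T(\zeta+s)$ satisfies $t\le\log C-2(\rho+s)/p$. As $p>2$ and $n=-\rho+O(1)$, it follows that $m_s=0$ for large negative $\rho$. This proves the claim.

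For $t\ge0$ and any $\varphi$, the substitution $\tau=n(\rho+i\varphi)$ gives
$$W(t)=4\int_0^\infty(t-\tau)_+e^{-2\tau}d\tau=4\int_{\mathbf R}\big(t-n(\rho+i\varphi)\big)_+\,e^{-2\rho}\sigma(\rho+i\varphi)\,d\rho .$$
By Tonelli's theorem, for every $\varphi$,
$$\int_{\mathbf R}e^{2\rho}\sum_{t\in T(\zeta)}W(t)\,d\rho=4\int_{\mathbf R}e^{2s}\int_{\mathbf R}m_s\sigma\,d\rho\,ds .$$
The sum on the left is $N(w)+N(-w)+N(\bar w)+N(-\bar w)$. Integrate first over $|\varphi|<\varphi_0$ and then over $|\varphi|\le L$, and apply Lemma 4.1 to each $m_s$. We obtain
$$\nu_F([0,2\varphi_0/p))\le\gamma=\nu_p([0,2\varphi_0/p)).$$
For $\theta\ge\pi/p$ there is nothing to prove. ∎

*Proof of Theorem 2.1.* For polynomials and $p>2$, Theorem 3.1 together with (3.2) and (3.3) gives $\|u\|_p\le c_p\|F\|_p$ and $\|v\|_p\ge s_p\|F\|_p$. Apply the second inequality to $iF$ to obtain (2.1). The case $p=2$ follows by continuity.

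For general $F$, approximate $F(rz)$ uniformly by Taylor polynomials and let $r\uparrow1$. The integral means increase with $r$, so the inequalities pass to the limit.

For sharpness take $F_\beta=(1-z)^{-\beta}-1$ with $\beta<2/p$. In polar coordinates centered at $1$,
$$\int_{\mathbf U}|\Re(1-z)^{-\beta}|^p\,dA=\frac1{2-\beta p}\int_{-\pi/2}^{\pi/2}\cos^p(\beta\theta)\,(2\cos\theta)^{2-\beta p}\,d\theta .$$
The same formula holds for the imaginary part and the modulus, with $|\sin\beta\theta|^p$ and $1$ in place of $\cos^p(\beta\theta)$. As $\beta\uparrow2/p$ these integrals tend to infinity, so the constant $-1$ is negligible. Therefore
$$\frac{\|\Re F_\beta\|_p}{\|F_\beta\|_p}\to c_p,\qquad\frac{\|\Im F_\beta\|_p}{\|F_\beta\|_p}\to s_p .\tag{4.2}$$
So $F_\beta$ and $iF_\beta$ show that both constants are best possible. ∎

*Proof of Theorem 2.2.* It suffices to treat real $f$. Indeed, the complex case follows by applying the real case to $\Re(e^{i\tau}f)$ and averaging the $p$-th powers over $\tau$, which is the usual Marcinkiewicz–Zygmund argument.

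If $f(0)=0$, then (2.2) follows from (2.1), applied to $f+i\tilde f$ and to $i(f+i\tilde f)$. Sharpness follows from (4.2) with $f=\Im F_\beta$.

Now let $p\ge4$ and let $f(0)$ be arbitrary. By approximation and continuity in $p$, we may assume that $p>4$ and that $F=-\tilde f+if$ is a nonconstant polynomial. Put $q=p/2>2$ and $G=F^2+f(0)^2$, so that $G(0)=0$.

The function $|w|+\Re w$ is nondecreasing in $\Re w$, and $|w|-\Re w$ is nonincreasing. Hence
$$|\tilde f|^p\le\Phi_+(G),\qquad|f|^p\ge\Phi_-(G),\qquad\text{where}\quad\Phi_\pm(w)=\Big(\frac{|w|\pm\Re w}2\Big)^q .$$
With $\theta=|\arg w|\in[0,\pi]$, we have
$$\frac{\Delta\Phi_+}{\Delta|w|^q}=\frac{p-1}p\cos^{p-2}\frac\theta2,\qquad\frac{\Delta\Phi_-}{\Delta|w|^q}=\frac{p-1}p\sin^{p-2}\frac\theta2 .$$
Note that $\theta\ge\vartheta(w)$, and that halving the angle carries $\nu_q$ to $\nu_p$. So (3.1), Theorem 3.1 for $G$ with exponent $q$, and (3.3) give
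$$\|\tilde f\|_p^p\le c_p^p\,\|G\|_q^q,\qquad\|f\|_p^p\ge s_p^p\,\|G\|_q^q .$$
This proves (2.2). ∎

## 5. Proof of Lemma 4.1

We test $m$ against nonnegative functions defined on $\Pi$. The first lemma accounts for the part of $X$ outside the strip.

**Lemma 5.1.** *Let $D\ge0$ be locally integrable on $\Pi$, with $D(\bar S)=D(S)$. Suppose that:*

1. *$D$ vanishes near each point of the imaginary axis, $D$ is $C^{1,1}$ near $(0,1]$, and $D+|S||\nabla D|=O(|S|)$ at infinity;*
2. *$\Delta D=\psi\,dA-c\,\delta_\tau$, where $c\ge0$, $\tau>1$, and $\psi$ is locally integrable and $O(1/|S|)$ at infinity;*
3. *except at finitely many points of the seam, $D$ is $C^2$ near the point and $D_{\varphi\varphi}\ge0$ at it.*

*Then, for every $m\in\mathcal M$,*
$$\int_Xm\,\psi(S)\,|S'(\zeta)|^2\ \ge\ c\,m\big(S^{-1}(\tau)\big).$$
*Here $\psi(S)|S'|^2$ is extended to $X$ by our convention.*

*Proof.* Pull $D$ back to the strip and extend it to $X$. Its support lies in $O$. By symmetry $D_\varphi=0$ on the seam, so the Laplacian of the extension has no mass there. Outside the strip this Laplacian equals the value of $D_{\rho\rho}$ on the seam. By condition 3, that value is at most $\psi|S'|^2$.

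Let $\chi_R(\rho)\ge0$ be a smooth cutoff that equals $1$ for $|\rho|\le R$ and $0$ for $|\rho|\ge R+1$, with derivatives bounded independently of $R$. Since $m$ is continuous, and subharmonic near the support of $D$, mollifying $m$ gives $\int m\,\Delta(\chi_RD)\ge0$.

We have $|D|+|D_\rho|=O(1+e^\rho)$ and $m=O(e^{-2|\rho|})$ for large $|\rho|$. So the terms containing derivatives of $\chi_R$ tend to zero as $R\to\infty$, and the lemma follows. ∎

The next lemma is an inequality of Fejér–Riesz type.

**Lemma 5.2.** *For $m\in\mathcal M$,*
$$\frac\pi2\int_{\mathbf R}m(\rho)\sigma(\rho)\,d\rho\le\int_Xm\sigma .$$

*Proof.* For $\tau>1$ let $B_\tau$ be the disk $|S-\tau|<R$, where $R^2=\tau^2-1$. Its closure lies in $\Pi$. Define
$$D=\frac{R^2}2\log\frac R{|S-\tau|}-\frac{R^2-|S-\tau|^2}4\quad\text{in }B_\tau,$$
and $D=0$ elsewhere. Then $D$ is a nonnegative, nonincreasing function of $|S-\tau|$, and $\Delta D=\mathbf 1_{B_\tau}dA-\pi R^2\delta_\tau$.

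We check condition 3. Let $S_0\in(0,1)$. The curve $\rho=\mathrm{const}$ through $S_0$ is given by $|S^2-1|=1-S_0^2$. On this curve $1-S_0^2\ge1-(\Re S)^2$, so $\Re S\ge S_0$. Hence $|S+1|\ge1+S_0$, and therefore $|S-1|\le1-S_0$. It follows that
$$|S-\tau|^2=|S-1|^2+2(\tau-1)(1-\Re S)+(\tau-1)^2$$
is largest at $S_0$. Thus $D$ is smallest there, and $D_{\varphi\varphi}\ge0$.

Apply Lemma 5.1 and integrate against $d\tau/(2(1+\tau)^2)$. Since $S\in B_\tau$ exactly when $\tau>(1+|S|^2)/(2\Re S)$, we have
$$\int_1^\infty\mathbf 1_{B_\tau}(S)\,\frac{d\tau}{2(1+\tau)^2}=\frac{\Re S}{|1+S|^2}.$$
By (4.1), we obtain
$$\int_Xm\sigma\ge\frac\pi2\int_1^\infty m(S^{-1}(\tau))\,\frac{\tau-1}{\tau+1}\,d\tau.$$
On the line $\varphi=0$ we have $\sigma\,d\rho=\frac{S-1}{S+1}dS$, and this finishes the proof. ∎

We now prove Lemma 4.1 in two cases.

**The case $0<\varphi_0<\pi/4$.** The assertion is equivalent to
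$$(1-\gamma)\int_{|\varphi|<\varphi_0}m\sigma\le\gamma\int_{|\varphi|\ge\varphi_0}m\sigma .$$
Replace $m$ in $|\varphi|<\varphi_0$ by the Poisson integral of its boundary values. This can only increase the left side, and it does not change the right side. The new function is subharmonic in $O$, and it is still $O(e^{-2|\rho|})$ because $\pi/(2\varphi_0)>2$.

We may therefore assume that $m=\Re\,\mathfrak m$ in $|\varphi|<\varphi_0$, where
$$\mathfrak m(\zeta)=\frac1{2\varphi_0}\int_{\mathbf R}\operatorname{sech}\frac{\pi(\zeta-t)}{2\varphi_0}\;m(t+i\varphi_0)\,dt .$$
This function is holomorphic, equals $m$ on $\mathbf R$, and is $O(e^{-2|\rho|})$ in every smaller strip.

By (4.1), $\sigma(\zeta)=\mathcal F(\zeta,\bar\zeta)$, where
$$\mathcal F(\zeta,\zeta')=\frac12\big(S(\zeta)-1\big)\big(S(\zeta')-1\big)\Big(\frac1{S(\zeta)}+\frac1{S(\zeta')}\Big).$$
Fix $|\varphi|<\varphi_0$. Since $2|\varphi|<\pi/2$, we may move the integral of $\mathfrak m(\zeta)\mathcal F(\zeta,\zeta-2i\varphi)$ from $\mathbf R+i\varphi$ to $\mathbf R$. This gives
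$$\int_{\mathbf R}(m\sigma)(\rho+i\varphi)\,d\rho=\int_{\mathbf R}m(\rho)\,\Re\mathcal F(\rho,\rho-2i\varphi)\,d\rho .\tag{5.1}$$
We claim that
$$\Re\mathcal F(\rho,\rho-2i\varphi)\le\sigma(\rho)\cos^2\varphi .\tag{5.2}$$

Put $r=e^\rho$, $S=\sqrt{1+r^2}$, $T=\sqrt{1+r^2e^{-4i\varphi}}$ and $q=|T|^2\le S^2$. Then
$$\mathcal F(\rho,\rho-2i\varphi)=\frac{S-1}{2S}\Big(T-\frac ST+S-1\Big),\qquad\sigma(\rho)=\frac{(S-1)^2}S .$$
So (5.2) says that $(1-S/q)\,\Re T\le(S-1)\cos2\varphi$. We have
$$4(\Re T)^2=(q+1)^2-r^4,\qquad4r^2\cos^22\varphi=q^2-(1-r^2)^2 .$$
Thus the claim becomes
$$r\left(\frac{q+S^2}{q+S^2-2}\right)^{1/2}\Big(1-\frac Sq\Big)\le S-1 .$$
This is trivial for $q\le S$, and equality holds at $q=S^2$. For $q>S$, the logarithmic derivative of the left side with respect to $q$ is
$$\frac S{q(q-S)}-\frac1{(q+S^2)(q+S^2-2)} .$$
It is positive because $S>1$. This proves (5.2).

Integrate (5.1) over $|\varphi|<\varphi_0$, and use (5.2) and Lemma 5.2. The result is the assertion of Lemma 4.1.

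**The case $\pi/4\le\varphi_0<\pi/2$.** Put $\kappa=1/\gamma-1$. Let $k(\varphi)=-\kappa$ for $|\varphi|<\varphi_0$, and $k(\varphi)=1$ otherwise. We must show that $\int_Xkm\sigma\ge0$.

We use the elliptic coordinates
$$S=\sqrt2\cosh(a+ib),\qquad a\ge0,\quad|b|<\pi/2,$$
and write $C=\cosh a$ and $x=\sqrt2\cos b$. By symmetry we may take $b\ge0$. The seam corresponds to $a=0$, $b>\pi/4$.

We have $e^{2\zeta}=\cosh(2a+2ib)$, so $\cot2\varphi=\coth2a\,\cot2b$. For $b\ge\pi/4$ this gives $\varphi\ge b$. Since $\varphi_0\ge\pi/4$, it follows that
$$k(b)\le k(\varphi).\tag{5.3}$$
Next, $\Re S=Cx$ and $dA(S)=(2C^2-x^2)\,da\,db$. Therefore
$$\frac{\Re S}{|1+S|^2}\,dA=x(C-x+E)\,da\,db,\tag{5.4}$$
where
$$E=\frac{C+x^3-x}J,\qquad J=|1+S|^2=2C^2+2Cx+x^2-1.$$

Define
$$K(b)=\int_b^{\pi/2}k(s)\cos^2s\,ds,\qquad h(b)=\int_b^{\pi/2}K(s)\sec^2s\,ds,\qquad A(a)=C+\frac1{2C+3}.$$
The choice of $\gamma$ gives $K(0)=0$. So $K\ge0$, and $K$ increases on $[0,\varphi_0]$. Also $A\ge6/5$ and $A''(0)=23/25>0$. Our test function, extended evenly in $b$, is
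$$D(a,b)=\int_b^{\pi/2}K(s)\big(\sqrt2\,A(a)\cos b\,\sec^2s-2\big)\,ds .$$

First, $D\ge0$. The integrand is nonnegative for $s\ge\max\{b,\pi/4\}$. If $b<\pi/4$, both of its factors increase on $[b,\pi/4]$. The integral of the second factor over this interval is
$$2A\sin(\pi/4-b)-2(\pi/4-b)\ge0 .$$
Chebyshev's integral inequality then gives $D\ge0$.

Differentiating, we find
$$D_b=-\sqrt2\,Ah\sin b-K(\sqrt2A\sec b-2),$$
$$D_{aa}+D_{bb}=k\,x(A-x)-(A-A'')\,xh .\tag{5.5}$$
Thus $D$ is a locally $C^{1,1}$ function of $(a,b)$, even in each variable. As a function of $S$ it is $C^{1,1}$ across $(0,\sqrt2)$ and Lipschitz at $\sqrt2$. So its Laplacian has no singular part.

On the seam we have $D_a=0$ and $b_\varphi=0$, and hence
$$D_{\varphi\varphi}=D_{aa}\,a_\varphi^2+D_b\,b_{\varphi\varphi}.$$
There $D_{aa}=A''(0)xh\ge0$ and $D_b\le0$. Moreover $e^{4\rho}=\sinh^22a+\cos^22b$, and $\cos^22b$ increases for $b>\pi/4$. So along $\rho=\mathrm{const}$, the coordinate $b$ has a local maximum on the seam, and $b_{\varphi\varphi}\le0$. Therefore $D_{\varphi\varphi}\ge0$.

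To make $D$ vanish near the imaginary axis, replace $K$ by $K_\varepsilon=\chi_\varepsilon K$. Here $0\le\chi_\varepsilon\le1$ is smooth, equals $1$ for $b\le\pi/2-2\varepsilon$, vanishes for $b\ge\pi/2-\varepsilon$, and satisfies $\chi_\varepsilon'=O(1/\varepsilon)$. For small $\varepsilon$, all the preceding properties persist, with $k$ replaced in (5.5) by $k_\varepsilon=-K_\varepsilon'\sec^2b$ and with $h$ formed from $K_\varepsilon$. So Lemma 5.1 applies with $c=0$.

Since $K=O((\pi/2-b)^3)$, the functions $k_\varepsilon$ are uniformly bounded, and they tend to $k$. The resulting integrands in Lemma 5.1 are bounded by a constant times
$$m\,\frac{\Re S\;|S^2-1|^2}{|S^2-2|\,|S|^2},$$
which is integrable on $X$. By dominated convergence, the conclusion of Lemma 5.1 holds for $D$ itself.

Finally, Lemma 7.1 of the Appendix states that
$$k(b)\Big(E-\frac1{2C+3}\Big)+(A-A'')h\ge0 .\tag{5.6}$$
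By (5.5), (5.6) and (5.3), and since the density in (5.4) is nonnegative,
$$D_{aa}+D_{bb}\le k(b)\,x(C-x+E)\le k(\varphi)\,x(C-x+E).$$
In view of (4.1) and (5.4), the density $\psi$ of $\Delta D$ satisfies $\psi|S'|^2\le k\sigma$ on $X$. Hence $\int_Xkm\sigma\ge0$, and Lemma 4.1 is proved. ∎

## 6. Proof of Theorem 2.5

Put $\lambda=p/\alpha\ge1$. It suffices to consider functions
$$F(z)=(z+i)^{-2}\,P\Big(\frac{z-i}{z+i}\Big),$$
where $P$ is a nonzero polynomial. Indeed, $F(z+i\varepsilon)(1-i\varepsilon z)^{-3}$ tends to $F$ in norm as $\varepsilon\downarrow0$. This function is $(z+i)^{-2}$ times a function continuous on $\overline{\mathbf H}\cup\{\infty\}$ and holomorphic in $\mathbf H$. The latter is a uniform limit of polynomials in $(z-i)/(z+i)$.

For $w\ne0$ let $z_j$ run over the roots of the four equations $F(z)=w,\,-w,\,\bar w,\,-\bar w$, and put
$$\mathfrak n(w)=\Big(\sum_j(\Im z_j)_+^\alpha\Big)^{1/\alpha}.$$
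This function is continuous, has bounded support, and is $O(|w|^{-1/2})$. Away from finitely many points, it is locally an $\ell^\alpha$ norm of nonnegative subharmonic functions. So it is subharmonic in $\mathbf C\setminus\{0\}$.

Define
$$H(\theta)^\alpha=\int_0^\infty\mathfrak n(re^{i\theta})^\alpha\,r^{p-1}\,dr .$$
Then $|w|^{-\lambda}H(\arg w)$ is the norm of $r\mapsto\mathfrak n(rw)$ in $L^\alpha(r^{p-1}dr)$. It is continuous, and by Minkowski's inequality it is subharmonic. Thus $H''+\lambda^2H\ge0$ in the sense of distributions.

Since $H$ is even, $H'(0+)\ge0$. Therefore $H'\cos\lambda\theta+\lambda H\sin\lambda\theta\ge0$ on $(0,\pi/(2\lambda))$, that is, $H/\cos\lambda\theta$ is nondecreasing there.

Let $\nu$ be the probability measure proportional to $H^\alpha d\theta$ on $[0,\pi/2]$. Let $\nu_0$ be the probability measure proportional to $\cos^\alpha(\lambda\theta)\,d\theta$ on $[0,\pi/(2\lambda)]$. The monotonicity just proved gives
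$$\nu([0,\theta))\le\nu_0([0,\theta))\quad\text{for all }\theta.\tag{6.1}$$

Let $\Phi$ be one of $|w|^p$, $|\Re w|^p$, $|\Im w|^p$. Then $\Phi\circ F$ is $C^1$ near $\overline{\mathbf H}$, has a locally integrable Laplacian, and is $O(|z|^{-2p})$. Green's formula with the weight $y^\alpha$, followed by a change of variables, gives
$$4\alpha(\alpha-1)\int_{\mathbf H}\Phi(F)\,y^{\alpha-2}\,dA=\int_{\mathbf C}\mathfrak n^\alpha\,\Delta\Phi\,dA .$$
Hence (3.2) holds with the norms $\|\cdot\|_{p,\alpha}$ and the measure $\nu$.

The function $M=\cos^\alpha\lambda\theta$ satisfies
$$M''+p^2M=\alpha(\alpha-1)\lambda^2\cos^{\alpha-2}\lambda\theta,$$
and $M=M'=0$ at $\pi/(2\lambda)$. Integrating by parts, we obtain (3.3) with $\nu_0$, $c_{p,\alpha}$ and $s_{p,\alpha}$ in place of $\nu_p$, $c_p$ and $s_p$.

For $p\ge2$, inequality (6.1) now yields
$$\|u\|_{p,\alpha}\le c_{p,\alpha}\|F\|_{p,\alpha},\qquad\|v\|_{p,\alpha}\ge s_{p,\alpha}\|F\|_{p,\alpha}.$$
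For $p\le2$ it yields the two opposite inequalities. Applying these to $F$ and to $iF$ proves all the stated bounds.

For sharpness take $F=(1-iz)^{-\beta}$ with $\beta>\alpha/p$, and write $1-iz=re^{i\theta}$. Under the measure $|F|^py^{\alpha-2}dA$, the angle $\theta\in(-\pi/2,\pi/2)$ has density proportional to $\cos^{\beta p-2}\theta$. Also $\arg F=-\beta\theta$. Hence, as $\beta\downarrow\alpha/p$,
$$\frac{\|u\|_{p,\alpha}}{\|F\|_{p,\alpha}}\to c_{p,\alpha},\qquad\frac{\|v\|_{p,\alpha}}{\|F\|_{p,\alpha}}\to s_{p,\alpha}.$$
This finishes the proof. ∎

## 7. Appendix

We keep the notation of the second case in Section 5.

**Lemma 7.1.** *Inequality (5.6) holds for $\pi/4\le\varphi_0<\pi/2$, $a\ge0$ and $0\le b<\pi/2$.*

*Proof.* Write $C=1+\eta$, where $\eta\ge0$. Direct calculation gives
$$A-A''=\frac{18C+17}{(2C+3)^3}\ge\frac7{(2C+3)^2},\qquad E-\frac1{2C+3}=\frac{P_0+P_1\eta}{(2C+3)J},$$
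where
$$P_0=5x^3-x^2-7x+4,\qquad P_1=2x^3-4x+3,$$
$$J=(1+x)^2+(4+2x)\eta+2\eta^2 .$$

For $x\ge0$, the inequality $5x(x-0.8)^2\ge0$ gives $P_0\ge7x^2-10.2x+4>0$. The inequality of arithmetic and geometric means gives $2x^3+3\ge3(9/2)^{1/3}x\ge4x$, so $P_1\ge0$. This proves (5.6) for $b\ge\varphi_0$, where $k=1$.

Now let $b<\varphi_0$, and put $\beta=7h(b)/\kappa$. It is enough to show that $(5+2\eta)(P_0+P_1\eta)\le\beta J$. Comparing coefficients of $\eta$, this follows from
$$5P_0\le\beta(1+x)^2,\qquad2P_0+5P_1\le\beta(4+2x),\qquad P_1\le\beta .\tag{7.1}$$

Put $\delta=\pi/2-\varphi_0$. Integration gives
$$h(b)=\frac{1-\delta\cot\delta}2+\frac\kappa2\,(\varphi_0\tan\varphi_0-b\tan b),\qquad\kappa=\frac{2\delta-\sin2\delta}{2\varphi_0+\sin2\varphi_0}\le\frac{8\delta^3}{3(\pi+2)}.$$
Since $1-\delta\cot\delta\ge\delta^2/3$, we get
$$\beta\ge\frac{7(\pi+2)}{16\,\delta}+\frac72\,(\varphi_0\tan\varphi_0-b\tan b).\tag{7.2}$$
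We shall use the numerical bound $7(\pi+2)/(4\pi)>2.86$.

**The case $1\le x\le\sqrt2$.** Here $b\le\pi/4$, so $b\tan b\le\frac\pi2\sin^2b=\frac\pi4(2-x^2)$. Also $\delta\le\pi/4$ and $\varphi_0\tan\varphi_0\ge\pi/4$. Thus (7.2) gives
$$\beta\ge2.86+2.74(x^2-1)\ge2.8x^2 .$$
The quotient $P_0/x^3$ has derivative $(x^2+14x-12)/x^4>0$, and it equals $3/2+1/\sqrt2$ at $x=\sqrt2$. Hence $P_0\le2.24x^3$. Next,
$$P_1-1.5x^2=(x^2-2)(2x-1.5)\le0 .$$
These bounds, with $(1+x)^2\ge4x$, give all three inequalities in (7.1).

**The case $0<x\le1$.** Here $\delta\le\pi/2-b\le\pi x/4$, so (7.2) gives $\beta\ge2.8/x$. We have
$$P_0\le4-7x+4x^2\le4-3x,\qquad P_1\le3-2x .$$
Therefore $xP_0\le4/3$ and $xP_1\le9/8$. This gives the last two inequalities in (7.1).

It remains to show that $5xP_0\le2.8(1+x)^2$. If $x\ge1/3$, then $P_0\le19/9<2.24$, and we use $(1+x)^2\ge4x$. If $x\le1/3$, then $5xP_0\le20x-28x^2$, and
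$$2.8(1+x)^2-20x+28x^2=30.8x^2-14.4x+2.8>0,$$
because the discriminant is negative. This completes the proof. ∎
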